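\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Stable AR components of symmetric orders]{On the tree class of stable Auslander-Reiten components of symmetric orders}
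\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an indecomposable symmetric order of infinite lattice type over a complete discrete valuation ring $\O$ with uniformizer $\epsilon$. We prove that every component of the stable Auslander-Reiten quiver of $A$ is $\Z A_\infty$ or a tube if $A/\epsilon^3A\to A/\epsilon A$ splits, or if the almost split sequences of $A/\epsilon A$ lift in a suitable way. The exponent $3$ is optimal. The theorem covers truncated polynomial rings and Brauer graph algebras over any $\O$, all non-semisimple symmetric algebras with scalars extended to a power series ring, and blocks of group rings when the ramification index is at least $3$.
\end{abstract}

\maketitle

\section*{Introduction}

Auslander-Reiten components are far better understood for algebras over a field than for orders. For instance, Erdmann \cite{E} proved that all stable components of a wild block of a modular group algebra have tree class $A_\infty$. We look for a theorem of this kind for lattices. Let $\O$ be a complete discrete valuation ring with uniformizer $\epsilon$, fraction field $\K$ and arbitrary residue field $\kappa$. Let $A$ be a symmetric $\O$-order which is indecomposable as an algebra, and put $\ov A=A/\epsilon A$. The vertices of the stable Auslander-Reiten quiver $\Gamma_s(A)$ are the non-projective indecomposable $A$-lattices $M$ such that
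\[
(\ast)\qquad M\otimes\K \text{ is a projective } A\otimes\K\text{-module},
\]
these being the end terms of almost split sequences \cite{AR}. For an indecomposable $\ov A$-module $U$, let $Z_U$ be the kernel of its projective cover over $A$. The direct summands of the $Z_U$ are the \emph{Heller lattices}.

Earlier work mainly treats components that contain lattices of a particular kind. Kawata studied Heller lattices over ramified extensions of orders \cite{K1}, and showed that their components have tree class $A_\infty$ for blocks of infinite type of group rings over a sufficiently ramified $\O$ \cite{K2}; see \cite{K3} for lattices of height zero. Ariki, Kase and Miyamoto \cite[Thm.~3.1]{AKM} proved that the Heller lattices of $\O[X]/(X^n)$ lie in tubes, and proposed special biserial algebras as the next case. Miyamoto \cite{M1,M2} determined the components containing Heller lattices for $\O[X,Y]/(X^2,Y^2)$ with $\kappa$ algebraically closed. For general $A$, it is shown in \cite{AKM,M1} that infinite periodic components have infinite Dynkin tree class, with loops possibly occurring, and that infinite components without Heller lattices have infinite Dynkin or Euclidean tree class. Roy \cite{R} found further tubes over plane curve singularities.

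In this article we determine \emph{all} components, periodic or not, when $A$ has infinite lattice type and satisfies one of the following conditions.
\begin{itemize}
\item[(a)] The ring homomorphism $A/\epsilon^3A\to\ov A$ has a section.
\item[(b)] Every almost split sequence of $\ov A$-modules is the reduction of an exact sequence of $A$-lattices whose terms have no non-projective indecomposable direct summand with the property $(\ast)$.
\end{itemize}
We show that each component is $\Z A_\infty$ or $\Z A_\infty/\langle\tau^r\rangle$ (Theorem \ref{main}). Condition (a) puts no restriction on $\ov A$, and for group rings it gives an integral analogue of Erdmann's theorem. It cannot be weakened to a splitting modulo $\epsilon^2$ (Example \ref{sharp}). Condition (b) holds over any $\O$ for truncated polynomial rings and Brauer graph algebras, so the main theorems of \cite{AKM,M1,M2} are special cases. We also show, with no condition on $A$, that infinite periodic components are tubes without loops (Proposition \ref{bounded}).

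The main step is Proposition \ref{cone}: an irreducible morphism splits modulo $\epsilon$ unless its cone is a Heller lattice or has almost split sequence given by multiplication by $\epsilon$. Conditions (a) and (b) allow us to control both exceptions. Several tools are borrowed. Cokernels of irreducible morphisms are central in \cite{E}. The adjunctions \eqref{adj} were used for group rings by Poulton \cite{P}. Counting the summands of the reduction of a lattice is an idea of Miyamoto \cite{M1}, and subadditive functions made from lengths of Hom spaces in triangulated categories appear in \cite{S,DPW}.

\section{Preliminaries}

\subsection{Stable categories}

Let $\D$ be the stable category of $A$-lattices, $\T$ its full subcategory of lattices with $(\ast)$, and $\S$ the stable module category of $\ov A$. They are Krull-Schmidt triangulated categories with shift $[1]=\Omega^{-1}$, and $\D(X,Y)$ has finite length over $\O$ if $X$ or $Y$ is in $\T$. Morphisms, direct summands and indecomposability refer to these categories unless we say otherwise. We write $Y\mid X$ if $Y$ is a direct summand of $X$, and $\Rad$ for the radical. We suppress the signs that arise from commuting with $[1]$; they play no role.

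By \cite{Bu}, $\D$ and $\S$ are the quotients of the bounded derived categories by the perfect complexes. Hence restriction of scalars is an exact functor $i:\S\to\T$, and $iU\simeq Z_U[1]$. Reduction $X\mapsto\ov X=X/\epsilon X$ is an exact functor $\D\to\S$. It reflects isomorphisms, as a lattice with projective reduction is projective. Since $\mathbf{R}\Hom_A(\ov A,-)\simeq(\ov A\otimes^{\mathbf L}_A-)[-1]$, we have adjunctions
\begin{equation}\label{adj}
\D(X,iU)\simeq\S(\ov X,U),\ \psi\mapsto\psi^\sharp,\qquad
\D(iU,X[1])\simeq\S(U,\ov X),\ \psi\mapsto\psi^\flat.
\end{equation}
Writing $\epsilon_X$ for multiplication by $\epsilon$ on $X$, we have a triangle
\begin{equation}\label{eps}
X\xrightarrow{\ \epsilon_X\ }X\xrightarrow{\ u_X\ }i\ov X\xrightarrow{\ c_X\ }X[1],\qquad u_X^\sharp=1,\quad c_X^\flat=1.
\end{equation}
For $V\in\S$, let $|V|$ be the number of its indecomposable summands, and put $m(X)=|\ov X|$. Then $m(X[1])=m(X)$, and $m(X)>0$ for $X\ne0$.

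\subsection{Almost split triangles}

For indecomposable $X\in\T$ and $U\in\S$, the almost split sequences give triangles
\[
X[-1]\to E_X\to X\xrightarrow{\ \sigma_X\ }X,\qquad
U[-2]\xrightarrow{\ q_U\ }E_U\xrightarrow{\ p_U\ }U\xrightarrow{\ s_U\ }U[-1];
\]
see \cite[Prop.~1.15]{AKM} for the first. In particular $\tau=[-1]$ on $\Gamma_s(A)$. We use the following standard facts freely. The composite of $\sigma_X$ or $s_U$ with a radical morphism, on either side, is zero. Each of $\sigma_X$ and $s_U$ factors through every non-zero morphism with the same target. If $xq_U$ or $p_Ux$ lies in $\Rad^2$, then $x\in\Rad$. For indecomposable $Y$, there is an arrow $Y\to X$ if and only if $Y\mid E_X$, if and only if $X[-1]\mid E_Y$.

The second part of the next lemma is due to Kawata \cite{K1}.

\begin{lemma}\label{additive}
An indecomposable $X\in\T$ is a Heller lattice if and only if $\epsilon_X=0$. If it is not a Heller lattice, then $\ov{E_X}\simeq\ov X\oplus\ov X[-1]$, so $m(E_X)=2m(X)$.
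\end{lemma}
\begin{proof}
The Heller lattices in $\T$ are the summands of the objects $iU$, which are killed by $\epsilon$. Conversely, $\epsilon_X=0$ implies $X\mid i\ov X$ by \eqref{eps}. If $\epsilon_X\neq0$, then $\sigma_X$ factors through $\epsilon_X$, so $\ov{\sigma_X}=0$.
\end{proof}

\begin{definition}
An indecomposable $C\in\T$ is \emph{special} if $\epsilon_C\ne0$ and $\epsilon\Rad\End_\T(C)=0$.
\end{definition}

This is the case of exponent two of the exponential property of Carlson and Jones \cite{CJ}.

\begin{lemma}\label{special}
\begin{itemize}
\item[(1)] If $C$ is special, then we may take $\sigma_C=\epsilon_C$, and $E_{C[1]}\simeq i\ov C$.
\item[(2)] If $X$ is not a Heller lattice but all indecomposable summands of $E_X$ are, then $X$ is special.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $\sigma_C=\epsilon\psi$ for some $\psi$, which cannot be radical. Now use \eqref{eps}.
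(2) Every radical endomorphism of $X$ factors through $E_X$, which is killed by $\epsilon$.
\end{proof}

We call $\ov A$ \emph{small} if $s_U\notin\Rad^2$ for some indecomposable $U\in\S$. If $\ov A$ is not small, then $E_U\ne0$ for all $U$.

\begin{lemma}\label{small}
If $\ov A$ is small, then all objects of $\S$ are $\Omega$-periodic, and the stable Auslander-Reiten quiver of $\ov A$ has tree class $A_1$ or $A_2$. In the first case all $E_U$ are zero, and in the second case none is.
\end{lemma}
\begin{proof}
If $s_U$ is invertible, then $E_U=0$ and $U\simeq U[1]$. If $s_U$ is irreducible, then every irreducible morphism from an indecomposable object to $U[-1]$ equals $s_U$ up to an isomorphism of the source. So $E_{U[-1]}\simeq U$, and $U[-3]\mid E_U\simeq U[1]$. In both cases the shifts of $U$ form a finite component. As $\ov A$ is connected, it is the only one \cite[VI, Thm.~1.4]{ARS}.
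\end{proof}

\subsection{Cones of irreducible morphisms}

In this subsection, $f:M\to N$ is an irreducible morphism between indecomposable objects of $\T$, and
\begin{equation}\label{tri}
M\xrightarrow{\ f\ }N\xrightarrow{\ g\ }C\xrightarrow{\ h\ }M[1]
\end{equation}
is a triangle. Note that $f,g,h$ are non-zero. The following is the triangulated form of a result of Auslander and Reiten; see \cite[V.5]{ARS}.

\begin{lemma}\label{waist}
\begin{itemize}
\item[(1)] If $\phi:X\to C$ is a morphism in $\T$ with $h\phi\ne0$, then $g$ factors through $\phi$.
\item[(2)] If $X\xrightarrow{\phi}C\xrightarrow{\psi}Y$ has composite zero, then $h\phi=0$ or $\psi g=0$.
\item[(3)] $C$ is indecomposable.
\end{itemize}
\end{lemma}
\begin{proof}
Take a triangle $M\xrightarrow{f'}N'\xrightarrow{g'}X\xrightarrow{h\phi}M[1]$. There is $v:N'\to N$ with $vf'=f$ and $gv=\phi g'$. Since $f'$ is not a split monomorphism, $v$ is a split epimorphism. This proves (1), and (2) follows. Let $e\ne0,1$ be an idempotent of $\End_\T(C)$. By (2), $he=0$ or $(1-e)g=0$. Thus a component of $g$ is a split epimorphism or a component of $h$ is a split monomorphism, onto or from a non-zero summand of $C$. As $N$ and $M$ are indecomposable, this forces $f=0$, which is absurd.
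\end{proof}

\begin{proposition}\label{cone}
If $\ov f$ is neither a split monomorphism nor a split epimorphism, then $C$ is a Heller lattice or a special lattice.
\end{proposition}
\begin{proof}
We have $\ov h\ne0$ and $\ov g\neq0$. By \eqref{adj}, this means $h\circ c_C[-1]\ne0$ and $u_Cg\ne0$. Apply Lemma \ref{waist}(2) to the zero composites $\epsilon_C\circ c_C[-1]$ and $u_C\epsilon_C$. We get $\epsilon g=0$ and $\epsilon h=0$, so $\epsilon_C$ factors through $h$ and also through $g$.

Suppose that $\epsilon\xi\ne0$ for some $\xi\in\Rad\End_\T(C)$. Then $h\xi\ne0$ and $\xi g\ne0$. By Lemma \ref{waist}(1), $g=\xi g'$ for some $g':N\to C$. As $\xi$ is nilpotent and $g\ne0$, the morphism $g'$ does not factor through $g$. Hence $hg'\ne0$, and so $g=g'\beta$ with $\beta\in\Rad\End_\T(N)$.

Since $\xi(g'f)=0$ and $\xi g\neq 0$, Lemma \ref{waist}(2) gives $hg'f=0$. So $g'f=g\gamma$ for some $\gamma:M\to N$, and $\gamma$ is not invertible because $\xi g\gamma=0$. Now $g'(f-\beta\gamma)=0$. Therefore $g(f-\beta\gamma)=0$, and $f-\beta\gamma=fv$ for some $v\in\End_\T(M)$. As $f(1-v)\in\Rad^2$, the morphism $v$ is invertible, and $g'fv=0$ gives $g'f=0$. Thus $g'=g''g$ for some $g''\in\End_\T(C)$. Then $g=\xi g''g$, so $g=0$, a contradiction.
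\end{proof}

\subsection{Periodic components}

A component without loops is of the form $\Z T/G$ for a valued tree $T$, its tree class, and an admissible group $G$ \cite[Thm.~4.15.6]{B}. We use the theorem of Happel, Preiser and Ringel \cite[Thm.~4.5.8]{B}. If $T$ has a positive rational additive function, then it is a Euclidean or an infinite Dynkin diagram. If it has a positive rational subadditive function which is not additive, then it is a finite Dynkin diagram or $A_\infty$. A component without loops of tree class $A_\infty$ is $\Z A_\infty$ or a tube $\Z A_\infty/\langle\tau^r\rangle$.

\begin{proposition}\label{bounded}
Let $\Theta$ be an infinite component of $\Gamma_s(A)$. Suppose that either
\begin{itemize}
\item[(i)] $\Theta$ is $\tau$-periodic, or
\item[(ii)] $\Theta$ contains no Heller lattice, and $\ov X$ is $\Omega$-periodic for all $X\in\Theta$.
\end{itemize}
Then $\Theta$ has no loops and its tree class is $A_\infty$.
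\end{proposition}
\begin{proof}
Fix $X_0\in\Theta$, and let $\lambda(X)$ be the length of $\T(X_0,X)/\Rad^\infty(X_0,X)$, where $\Rad^\infty=\bigcap_n\Rad^n$. The sequence $\T(X_0,X[-1])\to\T(X_0,E_X)\to\Rad(X_0,X)\to0$ is exact, and the second map sends $\Rad^n$ onto $\Rad^{n+1}$. So the sequence stays exact modulo $\Rad^\infty$, and
\begin{equation}\label{sub}
\lambda(X[-1])+\lambda(X)\ge\lambda(E_X),\quad\text{with strict inequality for }X=X_0.
\end{equation}
If $X_0$ has a loop, then $X_0$ and $X_0[-1]$ are both summands of $E_{X_0}$, so they are isomorphic by \eqref{sub}. Thus loops occur only in periodic components.

Assume (i), and let $\Lambda(X)$ be the average of $\lambda$ over the $\tau$-orbit of $X$. Then $2\Lambda(X)\ge\Lambda(E_X)$, strictly for $X=X_0$. Since $\Lambda(X_0)>0$ and $\Theta$ is connected, $\Lambda$ is positive. Hence $\Theta$ with its loops deleted has tree class $A_\infty$, for a finite tree would make $\Theta$ finite. Let $\Lambda_k$ be the value on the $k$-th orbit, counted from the boundary. If there is a loop on the $k$-th orbit, choose $X_0$ there. Then $\Lambda_{k+1}<\Lambda_k$. The sequence $(\Lambda_j)$ is concave, so it becomes negative, a contradiction.

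Now assume (ii) and that $\Theta$ is not periodic. By Lemma \ref{additive}, $m$ is additive, so $T$ is Euclidean or infinite Dynkin. It suffices to prove that $\lambda$ has finite support on each orbit. Indeed, $\Lambda(X)=\sum_j\lambda(X[j])$ is then positive, subadditive and not additive, which leaves only $T=A_\infty$.

Let $\Theta_0$ be a finite union of orbits. By (ii), the lattices in $\Theta_0$ have bounded rank. There is $a$ such that $\epsilon^a$ kills all their stable endomorphism rings. For $X\in\Theta_0$ we have $\epsilon^a\Ext^1_A(X,X)=0$, so each endomorphism of $X/\epsilon^{a+1}X$ agrees modulo $\epsilon$ with an endomorphism of $X$. Hence $X/\epsilon^{a+1}X$ is indecomposable. By the Harada-Sai lemma \cite[VI, Cor.~1.3]{ARS}, there is $n_0$ such that any composite of $n_0$ radical morphisms within $\Theta_0$ is divisible by $\epsilon^{a+1}$, and so is zero in $\T$.

If $\Theta$ has finitely many orbits, take $\Theta_0=\Theta$. Otherwise $T$ is infinite Dynkin and $\Theta=\Z T$. This is because a non-trivial element of $G$ would either translate $T=A_\infty^\infty$, leaving finitely many orbits, or have a non-trivial power in $\langle\tau\rangle$, or be an involution with a fixed vertex, which is not admissible. Take $\Theta_0=\Z T_0$ for an arbitrarily large finite subtree $T_0$, outside which $T$ consists of trivially valued rays. A path that leaves $\Theta_0$ and returns has, at a point farthest from $\Theta_0$, a subpath $W[-1]\to W'\to W$. Here $E_W=W'\oplus E'$, with all summands of $E'$ nearer to $\Theta_0$ than $W'$. As the valuation is trivial, the mesh relation shows that any composite of irreducible morphisms along this subpath factors through $E'$ modulo $\Rad^3$. By induction, a composite of $n$ irreducible morphisms with end points in $\Theta_0$ is, modulo $\Rad^{n+1}$, a sum of composites of $n$ radical morphisms within $\Theta_0$.

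In both cases $\Rad^{n_0}=\Rad^\infty$ on $\Theta_0$. Thus $X\in\Theta_0$ satisfies $\lambda(X)\ne0$ only if there is a path of length less than $n_0$ from $X_0$ to $X$. There are finitely many such $X$.
\end{proof}

\section{The case of orders satisfying (a) or (b)}

\subsection{Heller lattices}

We say that an $\ov A$-module $U$ \emph{lifts} if it is the reduction of an $A/\epsilon^3A$-module $U_3$ which is free over $\O/\epsilon^3\O$. We then put $U_2=U_3/\epsilon^2U_3$, and let
\[
\theta=\theta_U:iU\to iU[1]
\]
be the class of $0\to U\to U_2\to U\to0$.

\begin{lemma}\label{theta}
Suppose that $U$ lifts. Then $\theta[1]\theta=0$, and
\[
(1^\sharp,\theta^\sharp):\ov{iU}\to U\oplus U[1],\qquad (\theta^\flat,1^\flat):U\oplus U[1]\to\ov{iU}
\]
are isomorphisms.
\end{lemma}
\begin{proof}
Let $\iota:U\to U_2$ be the inclusion. Then $\iota[1]\theta=0$. Also $\theta=\theta'\iota$, where $\theta'$ is the class of $0\to U\to U_3\to U_2\to0$. So $\theta[1]\theta=0$. The morphisms $1^\flat$ and $1^\sharp$ belong to the truncation triangle
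\[
\Tor^A_1(\ov A,U)[1]\to\ov A\otimes^{\mathbf L}_AU\to\ov A\otimes_AU,
\]
whose end terms are $U[1]$ and $U$. The composite $\theta^\sharp1^\flat=(1^\sharp\theta^\flat)[1]$ is the shift of the connecting homomorphism $\Tor_1^A(\ov A,U)\to\ov A\otimes_AU$ of the sequence defining $\theta$. This is bijective, because $U_2/\epsilon U_2\to U$ is. Both assertions follow.
\end{proof}

By \eqref{adj}, each morphism $iU\to iV$ is then uniquely of the form $i\alpha+i\beta\circ\theta$. Moreover $\theta\circ i\beta\ne0$ for every non-zero $\beta:V\to U$.

\emph{In the rest of this section we assume {\rm(a)} or {\rm(b)}.} Then all modules lift. Under (a) we take $U_3=(A/\epsilon^3A)\otimes_{\ov A}U$, so that $\theta_U$ is natural in $U$ and compatible with the shift. Under (b) we take $U_3=\tilde U/\epsilon^3\tilde U$ for a lattice $\tilde U$ lifting $U$ that has no non-zero summand in $\T$.

\begin{proposition}\label{heller}
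Let $U$ be a non-projective indecomposable $\ov A$-module. Then the lattice $Z_U$ is indecomposable, $m(iU)=2$, and $i$ induces an isomorphism $\End_\S(U)/\Rad\simeq\End_\T(iU)/\Rad$. If $V$ is indecomposable and $iV\simeq iU$, then $V\simeq U$.
\end{proposition}
\begin{proof}
Under (a), the endomorphisms $i\beta\circ\theta$ form an ideal of square zero. Under (b), $\theta$ factors through $\tilde U[1]$, so it is radical. In both cases $i$ induces a surjection $\End_\S(U)\to\End_\T(iU)/\Rad$, so $iU$ is indecomposable and $\theta$ is radical. If $i\alpha+i\beta\circ\theta$ is invertible, then so is $i\alpha$. The cone of $\alpha$ is then zero by Lemma \ref{theta}. Finally, $\ov{Z_U}$ is stably isomorphic to $\Omega U\oplus U$ and has the same dimension. So $Z_U$ has no projective summand.
\end{proof}

Thus the Heller lattices in $\Gamma_s(A)$ are exactly the objects $iU$ with $U$ indecomposable.

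\begin{lemma}\label{finite}
A finite component $\Theta$ of $\Gamma_s(A)$ contains all non-projective indecomposable $A$-lattices.
\end{lemma}
\begin{proof}
A morphism in either direction between a vertex of $\Theta$ and an indecomposable $Y\in\D$ outside $\Theta$ factors through arbitrarily high powers of the radical of $\End_\T(\bigoplus_{X\in\Theta}X)$. So it is zero. By \eqref{adj}, every non-zero object of $\D$ has a non-zero morphism to $iS$ for some simple module $S$. Also $\Ext^1_{\ov A}(S,S')$ embeds in $\T(iS,iS'[1])$. As $\ov A$ is connected, $\Theta$ contains every $iS$, and hence every indecomposable object of $\D$.
\end{proof}

\begin{lemma}\label{top}
Let $U\in\S$ be indecomposable and $M\xrightarrow{f}N\xrightarrow{g}iU\xrightarrow{h}M[1]$ a triangle in $\T$.
\begin{itemize}
\item[(1)] Suppose that $h\neq0$, $h\circ\theta[-1]=0$ and $h\circ ip_U=0$. Then $\ov h\neq0$, and
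\[
\ov M\simeq U[-1]\oplus M',\qquad\ov N\simeq U\oplus E_U[1]\oplus M'
\]
for some $M'$. If $\phi:V\to\ov M$ is non-zero and $\ov f\phi=0$, then $U\mid V$.
\item[(2)] Suppose that $g\ne0$, $\theta g=0$ and $iq_U[2]\circ g=0$. Then $m(M)=m(N)+|E_U|$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $h^\flat\ne0$ and $h^\flat p_U=0$. So $h^\flat=\iota s_U$ with $\iota:U[-1]\to\ov M$ a split monomorphism. Under the isomorphism $(\theta^\flat,1^\flat)$, the morphism $\ov h$ becomes $(0,(\iota s_U)[1])$. This gives $\ov N$. The morphism $\phi$ factors through $\ov h[-1]$, so $\phi=\iota s_U\phi'$. As $\phi\neq0$, $\phi':V\to U$ is a split epimorphism.

(2) Dually, $g^\sharp=s_U[1]\circ\pi$ with $\pi:\ov N\to U[1]$ a split epimorphism, and $\ov g$ becomes $(g^\sharp,0)$ under $(1^\sharp,\theta^\sharp)$. So $\ov N\simeq U[1]\oplus N'$ and $\ov M\simeq E_U[1]\oplus U\oplus N'$.
\end{proof}

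As $\theta[-1]$ and $ip_U$ are radical, Lemma \ref{top}(1) applies to $h=\sigma_{iU}$. We obtain
\begin{equation}\label{middle}
\ov{\sigma_{iU}}\neq0,\qquad\ov{E_{iU}}\simeq U\oplus E_U[1]\oplus U,\qquad m(E_{iU})=2+|E_U|.
\end{equation}

\subsection{Absence of special lattices}

\begin{proposition}\label{nob}
Under {\rm(b)} there are no special lattices.
\end{proposition}
\begin{proof}
Suppose that $C$ is special, and choose an indecomposable $U$ with $U[-2]\mid\ov C$. Lift the almost split sequence ending at $U$ as in (b). We get a triangle $Y_1\to Y_2\to Y_3\xrightarrow{t}Y_1[1]$ with $\ov t=s_U$, where no $Y_k$ has a non-zero summand in $\T$. By Lemma \ref{special}(1), $\epsilon$ kills $\D(Y_k,C[j])$ for all $j$. So \eqref{eps} gives exact sequences
\begin{equation}\label{bock}
0\to\D(Y_k,C[j])\to\S(\ov{Y_k},\ov C[j])\to\D(Y_k,C[j+1])\to0.
\end{equation}

Put $Y=Y_1[1]$ and let $\xi:Y\to C[j]$. As $\epsilon\xi=0$, we may write $\xi=\psi u_Y$. Then $(i\ov\xi-u_{C[j]}\psi)u_Y=0$, so $i\ov\xi-u_{C[j]}\psi$ factors through $c_Y$. Both $c_Y$ and $u_{C[j]}$ are radical, since neither $Y$ nor $C$ has a Heller lattice as a summand. Hence $i\ov\xi$ is radical, and $\ov\xi$ is not a split monomorphism. Therefore $\ov\xi s_U=0$, and $\xi t=0$ by \eqref{bock}.

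It follows that $0\to\D(Y_3,C[j])\to\D(Y_2,C[j])\to\D(Y_1,C[j])\to0$ is exact for all $j$. By \eqref{bock}, the length of $\S(E_U,\ov C)$ is the sum of the lengths of $\S(U,\ov C)$ and $\S(U[-2],\ov C)$. This is impossible, because a split monomorphism $U[-2]\to\ov C$ does not factor through $q_U$.
\end{proof}

\begin{proposition}\label{noa}
Under {\rm(a)} there are no special lattices, unless $\ov A$ is small.
\end{proposition}
\begin{proof}
For $X\in\T$ put $\delta_X=(\theta_{\ov X}u_X)^\sharp:\ov X\to\ov X[1]$. By the naturality of $\theta$, we have $(\theta\psi)^\sharp=\psi^\sharp[1]\delta_X$ for all $\psi:X\to iV$. So $\delta_X$ is natural in $X$, is compatible with the shift, and satisfies $\delta_X[1]\delta_X=0$.

Assume that $\ov A$ is not small, and let $U$ be indecomposable. Put $Z=iU$ and $E=E_Z$. Let $U[-1]\xrightarrow{q}Y\xrightarrow{p}U[1]\xrightarrow{s}U$ be the almost split triangle ending at $U[1]$. We denote shifts of morphisms by the same letters. We first compute $\delta_E$ modulo $\Rad^2$.

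Write $\sigma_Z=i\alpha_0+i\beta_0\circ\theta$. Since $\sigma_Z$ kills $\theta$ and $ip$, we get $\alpha_0=0$ and $\beta_0p=0$. So we may assume $\beta_0=s$. Identify $\ov Z$ with $U\oplus U[1]$ by $(1^\sharp,\theta^\sharp)$. Then
\[
\ov{\sigma_Z}=\begin{pmatrix}0&s\\0&0\end{pmatrix},\qquad\delta_Z=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
and the reduction of $Z[-1]\to E\to Z$ is
\[
U[-1]\oplus U\xrightarrow{\left(\begin{smallmatrix}0&1\\q&0\\0&0\end{smallmatrix}\right)}U\oplus Y\oplus U\xrightarrow{\left(\begin{smallmatrix}0&0&1\\0&p&0\end{smallmatrix}\right)}U\oplus U[1].
\]
The naturality of $\delta$ with respect to these two morphisms determines the first column and the last row of $\delta_E$. It also shows that the second column kills $q$ and that $p$ kills the second row. Thus
\[
\delta_E=\begin{pmatrix}0&\alpha p&w\\q&\beta p&q\gamma\\0&p&0\end{pmatrix},\qquad p\beta p=0.
\]
Conjugating by an elementary automorphism with $\gamma$ in position $(1,3)$ changes $\alpha$ and $w$ and makes $\gamma=0$. The entries $(2,2)$ and $(1,2)$ of $\delta_E^2=0$ now read $q\alpha p=0$ and $wp=0$. So $\alpha p$, $w$ and $p\beta$ all factor through shifts of $s$, which lie in $\Rad^2$. Hence $\alpha$ and $\beta$ are radical, and
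\[
\delta_E\equiv\begin{pmatrix}0&0&0\\q&0&0\\0&p&0\end{pmatrix}\mod\Rad^2.
\]

Let $e\in\End_\T(E)$ and $\ov e=(e_{jk})$. As $\ov e$ commutes with $\delta_E$, we have, modulo $\Rad^2$,
\[
e_{12}q\equiv0,\quad e_{13}p\equiv0,\quad pe_{23}\equiv0,\quad e_{22}q\equiv qe_{11},\quad e_{33}p\equiv pe_{22}.
\]
So $e_{12},e_{13},e_{23}$ are radical, and $e\mapsto e_{11}$ is an $\O$-algebra homomorphism $\End_\T(E)\to\End_\S(U)/\Rad$. If $e_{11}$ is radical, then so are $e_{22}$ and $e_{33}$. In that case $\ov e$ is nilpotent and $1-e$ is invertible. Thus the kernel lies in the radical. It follows that $E$ is indecomposable and that $d_E\le d_U=d_Z$, where $d$ denotes the $\kappa$-dimension of $\End/\Rad$.

Now suppose that $C$ is special, and take $U\mid\ov C$. By Lemma \ref{special}(1), $Z\mid E_{C[1]}$. So $C\mid E$, that is, $C\simeq E$. Then $U\oplus U\mid\ov C$, and $Z$ has multiplicity $k\ge2$ in $E_{C[1]}\simeq i\ov C$. Computing the dimension of $\Rad(C,Z)/\Rad^2(C,Z)$ from either side gives $d_E=kd_Z$, a contradiction.
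\end{proof}

\subsection{Almost split sequences ending at $iU$ and $E_{iU}$}

In this subsection we assume in addition:
\[
(\dagger)\qquad\text{there are no special lattices, and $E_U\neq0$ for all indecomposable $U\in\S$.}
\]

\begin{proposition}\label{monotone}
Let $f:M\to N$ be an irreducible morphism between indecomposable objects of $\T$. Then $m(M)\ne m(N)$. If $m(M)<m(N)$ and $\ov f\phi=0$ for a non-zero $\phi:V\to\ov M$, then $m(N)=m(M)+|E_U|$ for some indecomposable $U\mid V$.
\end{proposition}
\begin{proof}
Consider the triangle \eqref{tri}. If $\ov f$ is a split monomorphism, then $m(M)<m(N)$ and there is no such $\phi$. If $\ov f$ is a split epimorphism, then $m(M)>m(N)$. Otherwise $C\simeq iU$ for an indecomposable $U$, by Proposition \ref{cone}. As $\theta\circ\theta[-1]=0$, Lemma \ref{waist}(2) gives $h\circ\theta[-1]=0$ or $\theta g=0$.

In the first case $\theta[-1]$ factors through $g$. Since $is_U\circ\theta[-1]\ne0$, we have $is_U\circ g\ne0$. Then $s_Up_U=0$ and Lemma \ref{waist}(2) give $h\circ ip_U=0$, and Lemma \ref{top}(1) applies.

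In the second case $is_U[1]$ does not factor through $g$, since $\theta\circ is_U[1]\ne0$. So $h\circ is_U[1]\ne0$. Then $q_U[2]s_U[1]=0$ and Lemma \ref{waist}(2) give $iq_U[2]\circ g=0$, and Lemma \ref{top}(2) shows $m(M)>m(N)$.
\end{proof}

\begin{proposition}\label{end}
Let $Z=iU$ with $U$ indecomposable.
\begin{itemize}
\item[(1)] $E_Z$ is indecomposable.
\item[(2)] Put $X=E_Z$. If $E_X$ has an indecomposable summand $N$ with $m(N)>m(X)$, then $E_X\simeq Z[-1]\oplus N$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $N$ be an indecomposable summand of $E_Z$ and $f:Z[-1]\to N$ irreducible. If $m(N)=1$, then $N$ is not a Heller lattice and $m(E_N)=2$. So $E_N\simeq Z[-1]$, and $N$ is special by Lemma \ref{special}(2). Hence $m(N)>2$ by Proposition \ref{monotone}. Apply that proposition to $\phi=\ov{\sigma_Z}[-1]$, which is non-zero by \eqref{middle}. The indecomposable summands of its source are shifts of $U$. Therefore $m(N)=2+|E_U|=m(E_Z)$, and $N=E_Z$.

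(2) Write $E_X=Z[-1]\oplus N\oplus E'$. The morphism $(\sigma_Z[-1],0,0):Z[-1]\to E_X$ is killed by $E_X\to X$, so it lifts to $\psi:Z[-1]\to X[-1]$. We have $\ov\psi\ne0$ by \eqref{middle}, and $\psi$ is killed by the irreducible morphism $X[-1]\to N$. Thus $m(N)=m(X)+|E_U|=2m(X)-2$. Since $m(X)>2$, the lattice $X$ is not a Heller lattice, and $m(E_X)=2m(X)$. So $E'=0$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $A$ be an indecomposable symmetric $\O$-order of infinite lattice type that satisfies {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[(1)] Every component of $\Gamma_s(A)$ is $\Z A_\infty$ or $\Z A_\infty/\langle\tau^r\rangle$ for some $r\geq1$. In particular, there are no loops and the valuation is trivial.
\item[(2)] For a non-projective indecomposable $\ov A$-module $U$, the lattice $Z_U$ is indecomposable. Its component is $\Z A_\infty/\langle\tau^r\rangle$ if $U$ has $\Omega$-period $r$, and $\Z A_\infty$ if $U$ is not periodic.
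\item[(3)] Assume {\rm(b)}, or that the stable Auslander-Reiten quiver of $\ov A$ does not have tree class $A_2$. Then $Z_U$ lies on the boundary of its component. Hence $Z_U$ and $Z_V$ lie in the same component if and only if $U$ and $V$ lie in the same $\Omega$-orbit.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\Theta$ be a component. It is infinite by Lemma \ref{finite}. By Proposition \ref{bounded}(i), we may assume that it is not periodic. If $\ov X$ is periodic for all $X\in\Theta$, then $\Theta$ contains no Heller lattice $iU$, since $U$ and hence $iU$ would be periodic. Then Proposition \ref{bounded}(ii) applies. So we may assume that
\[
\Sigma=\{X\in\Theta\ :\ V\mid\ov X\}
\]
is non-empty for some non-periodic indecomposable $V\in\S$. Then $\ov A$ is not small, and $(\dagger)$ holds by Propositions \ref{nob} and \ref{noa}.

Let $X\in\Theta$. No indecomposable summand $N$ of $E_X$ has $m(N)=m(X)$, by Proposition \ref{monotone}. At most one, counted with multiplicity, has $m(N)>m(X)$, by Lemma \ref{additive} and Proposition \ref{end}(1). We denote it by $X^+$ when it exists. For each arrow $M\to N$, either $M=N^+$ or $N[-1]=M^+$.

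We claim that $X^+$ always exists. Suppose that $R^+$ does not. The set of vertices from which iterating $X\mapsto X^+$ leads to a shift of $R$ is closed under shifts and under arrows in both directions. So it is all of $\Theta$. Fewer than $m(R)$ steps are needed, so $\Theta$ has finitely many $\tau$-orbits. As $V$ is not periodic, each orbit meets $\Sigma$ in a finite set, and $\Sigma$ is finite. If $X$ leads to $R[j]$ in $k$ steps, put $t(X)=2j+k$. Then $t(X[1])=t(X)+2$, and $t$ increases by one along each arrow.

If $X\in\Sigma$ is not a Heller lattice, then $V$ is a summand of both $\ov{E_X}$ and $\ov{E_{X[1]}}$. So $t$ attains its minimum and maximum on $\Sigma$ only at Heller lattices. By Lemma \ref{theta}, the Heller lattices in $\Sigma$ are $iV[-1]$ and $iV$. Adding a constant to $t$, we may assume that they have values $0$ and $2$. All other vertices of $\Sigma$ then have value $1$. Put $E=E_{iV}$. It is a vertex with $t(E)=1$, and by \eqref{middle} it belongs to $\Sigma$ and is not a Heller lattice. Let $E\to Y$ be an arrow. If $Y$ were not a Heller lattice, then $\ov E\mid\ov Y\oplus\ov Y[-1]$. So $Y$ or $Y[-1]$ would be in $\Sigma$, with value $2$ or $0$, which is impossible. Thus all indecomposable summands of $E_{E[1]}$ are Heller lattices, and $E[1]$ is special by Lemma \ref{special}(2). This contradiction proves the claim.

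Next we show that $E_X=X^+\oplus E'$ with $E'$ zero or indecomposable. If $X$ is a Heller lattice, then $E'=0$. If a Heller lattice $Z[-1]$ is a summand of $E'$, then $X\simeq E_Z$, and $E'\simeq Z[-1]$ by Proposition \ref{end}(2). In the remaining case, $m(E')=2m(X)-m(X^+)<m(X)$, while each indecomposable $Y\mid E'$ satisfies $2m(Y)=m(E_Y)\ge m(X)$. So there is at most one such summand.

Choose $X_1\in\Theta$ with $m(X_1)$ minimal and put $X_{k+1}=X_k^+$. We have shown that $E_{X_1}=X_2$ and $E_{X_k}=X_{k+1}\oplus X_{k-1}[-1]$ for $k\ge2$. The $X_k$ lie in distinct orbits, so $\Theta=\Z A_\infty$.

(2) This follows from (1) and Proposition \ref{heller}, since $\tau^r(iU)\simeq i(\Omega^rU)$.

(3) Put $Z=iU$. If $E_U\ne0$, then $(\dagger)$ holds by Lemma \ref{small} and Propositions \ref{nob} and \ref{noa}. So $E_Z$ is indecomposable by Proposition \ref{end}(1). If $E_U=0$, then $Z\simeq Z[1]$ and $m(E_Z)=2$. If $E_Z$ were decomposable, both of its summands $N$ would have $m(N)=1$ and $E_N\simeq Z$, and the component would be finite. The last assertion holds because the boundary is a single $\tau$-orbit.
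\end{proof}

We do not know whether the restriction in (3) is needed. It concerns only algebras $\ov A$ with at most four non-projective indecomposable modules.

By Lemma \ref{finite}, an order satisfying (a) or (b) has infinite lattice type as soon as some lattice fails $(\ast)$, that is, as soon as $A\otimes\K$ is not semisimple.

\begin{corollary}\label{trunc}
Let $A=\O[X]/(X^n)$ with $n\ge2$ and $\O$ arbitrary. Every component of $\Gamma_s(A)$ is a tube of rank one or two. The Heller lattice of $\kappa[X]/(X^j)$, for $0<j<n$, lies on the boundary of its tube, which has rank one if and only if $2j=n$. If $n\ge3$, there are infinitely many components.
\end{corollary}
\begin{proof}
The almost split sequences of $\ov A$ are the reductions of the sequences
\[
0\to A/(X^j)\to A/(X^{j-1})\oplus A/(X^{j+1})\to A/(X^j)\to0,
\]
so (b) holds. As $A$ has a bimodule resolution of period two, $\Omega^2\simeq1$ on $\D$. Theorem \ref{main} now gives the first two assertions. For $n\ge3$, Lemma \ref{additive} and \eqref{middle} show that $m$ strictly increases with the distance from the boundary. So a tube has only finitely many vertices with $m=2$. The pairwise non-isomorphic indecomposable lattices $(\epsilon^r,X)\subseteq A$, for $r\ge1$, of \cite[Lem.~1.4]{AKM} all satisfy $(\ast)$ and have $m=2$.
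\end{proof}

\begin{corollary}
In each of the following cases Theorem \ref{main} applies, so that every component of $\Gamma_s(A)$ is $\Z A_\infty$ or a tube.
\begin{itemize}
\item[(1)] $A=\Lambda\otimes_\kappa\kappa[[\epsilon]]$, where $\Lambda$ is any indecomposable non-semisimple finite dimensional symmetric $\kappa$-algebra.
\item[(2)] $A$ is a block of infinite lattice type of the group ring $\O G$ of a finite group, where $\kappa$ has characteristic $p>0$ and $p\in\epsilon^3\O$.
\item[(3)] $A$ is the algebra over an arbitrary $\O$ defined by the quiver and relations of a connected Brauer graph.
\end{itemize}
\end{corollary}
\begin{proof}
In (1), condition (a) is clear. In (2), the ring $\O/\epsilon^3\O$ has characteristic $p$, so it has a coefficient field. This gives a section $\kappa G\to\O G/\epsilon^3\O G$. It respects blocks, because central idempotents lift uniquely. So (a) holds.

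In (3) we check (b). An almost split sequence of $\ov A$ is either a sequence
\[
0\to\Rad P\to P\oplus\Rad P/\Soc P\to P/\Soc P\to0
\]
with $P$ projective, or an almost split sequence of the string algebra $\ov A/\Soc\ov A$. The former are defined over $\Z$ by the basis of paths. By \cite{BR}, so are the latter when the terms are string modules. For band modules, they are obtained by applying an exact functor defined over $\Z$ to
\[
0\to\kappa[T]/(F^j)\to\kappa[T]/(F^{j-1})\oplus\kappa[T]/(F^{j+1})\to\kappa[T]/(F^j)\to0,
\]
where $F\ne T$ is monic and irreducible. Replacing $F$ by a monic lift, we obtain exact sequences of $A$-lattices in all cases. Apart from $P$, their terms are annihilated by the maximal non-zero paths, which span $\Soc(A\otimes\K)$. So they have no other non-zero direct summand with $(\ast)$.
\end{proof}

Finally, we show that $\epsilon^3$ cannot be replaced by $\epsilon^2$ in (a).

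\begin{example}\label{sharp}
Let $\O=\kappa[[\epsilon]]$ with $\operatorname{char}\kappa\ne2$, and $A=\O[X,Y]/(X^2-\epsilon^2,Y^2-\epsilon^2)$. This is a local symmetric order, and $A/\epsilon^2A\to\ov A$ has a section. There are four lattices $C$ of rank one, on which $X$ and $Y$ act as $\pm\epsilon$. Each has $\End_\T(C)=\O/\epsilon^2\O$. So $C$ is special, and $E_C\simeq i\kappa[-1]\simeq\Rad A$.

The module $\kappa$ lifts, so the reduction of $\Rad A$ is $\kappa\oplus\Omega\kappa$ by Lemma \ref{theta}. A proper decomposition of $\Rad A$ would therefore have a summand $C$ of rank one with $\epsilon_C=0$, which does not exist. Thus $\Rad A$ is a vertex with four distinct successors, and its component does not have tree class $A_\infty$. The component is infinite, because $\kappa$ is not a periodic module over $\ov A=\kappa[X,Y]/(X^2,Y^2)$.
\end{example}

\end{document}
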